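\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\m}{M^2(\epsilon)}
\newcommand{\me}{M^2(\epsilon)\times\R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complete Weingarten type surfaces]{A short proof of the classification of complete Weingarten type surfaces in $\h^2\times\R$ and $\s^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Folha and Pe\~nafiel gave conditions on the constants $a,b,c$ under which a complete surface in $\h^2\times\R$ or $\s^2\times\R$, with extrinsic curvature $K_e>0$ and intrinsic curvature $K_i$ satisfying $aK_i+bK_e=c$, is a rotational sphere. We give a short proof, in which one identity leads to both compactness and symmetry, and we remove their hypothesis $2a+b\neq0$. Their statement needs one correction: it fails in $\h^2\times\R$ when $a+b>0$ and $0<c\le -a$. We give a counterexample for each such choice of constants and prove the theorem in all the other cases.
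\end{abstract}

\maketitle

\section{Introduction}

Most characterizations of rotational spheres in $\h^2\times\R$ and $\s^2\times\R$ follow Hopf's method: one attaches to the surface a quadratic differential whose zeros have negative index, and concludes that it vanishes on a sphere. This was done by Abresch and Rosenberg \cite{AR} for constant mean curvature, by Aledo, Espinar and G\'alvez \cite{AEG} for constant intrinsic curvature $K_i$, and by Espinar, G\'alvez and Rosenberg \cite{EGR} for constant extrinsic curvature $K_e>0$. Folha and Pe\~nafiel \cite[Theorem 6.1]{FP} treated complete surfaces with $K_e>0$ and
$$aK_i+bK_e=c .$$
As in \cite{EGR}, they obtain compactness from vertical and horizontal height estimates, a plane separation lemma and Alexandrov reflection.

By the Gauss equation, this relation prescribes $K_e$ as a function of the angle function $\nu$. G\'alvez and Mira \cite[Section 7]{GM} later proved that immersed spheres with $K_e=\Phi(\nu^2)>0$ are rotational in every simply connected homogeneous three-manifold with four-dimensional isometry group. They complete a rotational example to a transitive family of solutions and apply the Poincar\'e--Hopf theorem. For closed surfaces in $\h^2\times\R$ one may also combine embeddedness with Alexandrov reflection.

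Here we prove the theorem of \cite{FP} without quadratic differentials, comparison surfaces, height estimates or the reflection method. Let $\omega$ be the $1$-form that measures how the unit normal turns about the vertical direction, and let $\epsilon=\pm1$ be the curvature of the base. For every function $G$,
$$d\big(G(\nu)\,\omega\big)=-\big(K_e\,G'(\nu)+\epsilon\,\nu\,G(\nu)\big)\,dA .$$
One choice of $G$ makes the right-hand side vanish. This produces a longitude on the surface, and the derivative of the height with respect to it is zero by the maximum principle. Another choice gives the right-hand side a sign, and bounds the area. It follows that every complete surface in $\h^2\times\R$ with $\inf K_e>0$ is compact, a fact that we have not found in the literature. We use no result of \cite{FP}. Apart from textbook theorems we use only the convexity theorem of \cite{EGR}, which \cite{FP} also uses.

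Taking the latitude and longitude of the normal as parameters is a classical device in the Minkowski problem. The closest precedent we know for our maximum principle argument is due to Wei \cite[Lemma 3.1]{Wei}. For isometric immersions of a rotational metric into $\R^3$, he derives an equation of the same form as \eqref{elliptic} below, by the same differentiation. There the coordinates come with the metric, while here they have to be constructed.

The theorem cannot be proved exactly as it is printed. In $\h^2\times\R$, the case $a+b>0$, $c>0$ also requires $a+c>0$. This is tacit in \cite[Section 3.1]{FP}, where the radius of the sphere is defined through $\sqrt{(a+c)/c}$. We show that the conclusion is false whenever this inequality fails, and we prove it in every remaining case.

Section \ref{prelim} fixes the notation. Section \ref{examples} describes the rotational spheres and the counterexamples. In Section \ref{estimates} we prove the identity above and deduce the symmetry of closed surfaces and an area estimate. Section \ref{compactness} contains the compactness theorem, and Section \ref{main} the main theorem.

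\section{Weingarten type surfaces and the angle function}\label{prelim}

Write $M^2(1)=\s^2$ and $M^2(-1)=\h^2$, and let $t$ be the coordinate on the second factor of $\me$. A \emph{vertical plane} is the product of a complete geodesic of $\m$ with $\R$; it is flat and totally geodesic. Surfaces are smooth, connected and without boundary, and \emph{closed} means compact.

Let $\varphi:\Sigma\to\me$ be an immersion with $K_e>0$. We always use the unit normal $N$ for which the second fundamental form $II$ is positive definite. The height and angle functions are $h=t\circ\varphi$ and $\nu=\langle N,\partial_t\rangle$. Since $\partial_t$ is parallel,
$$|\nabla h|^2=1-\nu^2,\qquad \nabla^2h=\nu\, II .$$
So the critical points of $h$, which we call \emph{poles}, are nondegenerate local minima ($\nu=1$) or maxima ($\nu=-1$). Their complement $\Sigma^*$ is connected.

\begin{lemma}\label{poles}
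A closed surface $\Sigma$ with $K_e>0$ is a sphere with exactly two poles, a minimum $p_-$ and a maximum $p_+$. Every gradient line of $h$ in $\Sigma^*$ runs from $p_-$ to $p_+$.
\end{lemma}

\begin{proof}
The Morse function $h$ has no saddles, so the number of poles equals the Euler characteristic. The former is at least $2$ and the latter is at most $2$.
\end{proof}

\begin{definition}[\cite{FP}]
A \emph{Weingarten type surface}, or \emph{W-surface}, is one on which $aK_i+bK_e=c$ for some constants $a\neq0$, $b>0$ and $c$.
\end{definition}

The Gauss equation reads $K_i=K_e+\epsilon\nu^2$. Hence, when $a+b\ne0$, the Weingarten relation is equivalent to either of
\begin{equation}\label{W}
K_e=\frac{c-\epsilon a\nu^2}{a+b},\qquad K_i=\frac{c+\epsilon b\nu^2}{a+b}.
\end{equation}

\section{Invariant surfaces of Weingarten type in $\me$}\label{examples}

\subsection{Rotational spheres}\label{spheres}
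A closed surface is \emph{rotational} if the Killing field of the rotations about some vertical line is everywhere tangent to it. Let $\cos_\epsilon$, $\tan_\epsilon$, $\cot_\epsilon$ denote the circular functions if $\epsilon=1$ and the hyperbolic ones if $\epsilon=-1$. For a smooth positive function $\Phi$ on $[-1,1]$, put
\begin{equation}\label{mu}
\mu(\nu)=\exp\Big(\epsilon\int_\nu^1\frac{\tau\,d\tau}{\Phi(\tau)}\Big),\qquad\text{so that}\qquad \Phi\mu'+\epsilon\nu\mu=0 .
\end{equation}

\begin{lemma}\label{profile}
A rotational sphere with $K_e=\Phi(\nu)$ is embedded, and $\Phi$ determines it up to an ambient isometry. If $k$ is the distance to the axis through $p_-$, then along a meridian issuing from $p_-$ with unit speed,
\begin{equation}\label{first}
\mu(k')\cos_\epsilon k=1,\qquad h'=\sqrt{1-k'^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(k(s),h(s))$, $0\le s\le L$, be a meridian from $p_-$ to $p_+$. Then $k(0)=0$, $k'(0)=1$, $\nu=k'$, and $h'>0$ on $(0,L)$. The principal curvatures are $-k''/h'$ and $h'\cot_\epsilon k$. As the second is finite and positive, on $(0,L)$ we have $k>0$, and also $k<\pi/2$ if $\epsilon=1$. So the meridian is a simple arc which meets the axis only at its ends, and the sphere is embedded. The equation $K_e=\Phi(\nu)$ becomes
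$$k''+\Phi(k')\tan_\epsilon k=0 .$$
With the initial data, this determines $k$, its first positive zero $L$, and $h$ up to a constant. By \eqref{mu}, it also shows that $\mu(k')\cos_\epsilon k$ is constant.
\end{proof}

For the function $\Phi$ given by \eqref{W} we have $\mu=(\Phi/\Phi(1))^{(a+b)/(2a)}$, and \eqref{first} reads
\begin{equation}\label{FPode}
k'^2=\epsilon\,\frac ca+\frac{a-\epsilon c}{a}\,(\cos_\epsilon k)^{-\frac{2a}{a+b}},\qquad k'^2+h'^2=1 .
\end{equation}
This is the system which defines the spheres of \cite[Section 3.1]{FP}.

\subsection{Complete examples with one end}
The following surfaces belong to the family of parabolic surfaces of \cite[Section 4]{EGR}.

\begin{proposition}\label{counter}
Suppose that $a+b>0$ and $0<c\le-a$. Then $\h^2\times\R$ contains a complete W-surface with $K_e>0$ which is homeomorphic to $\R^2$, and it contains no closed W-surface with $K_e>0$.
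\end{proposition}

\begin{proof}
Put $\lambda=-a/(a+b)>0$ and $\nu_0=\sqrt{-c/a}\in(0,1]$. View $\h^2$ as $\R^2$ with the metric $dr^2+e^{2r}dx^2$, and define $\varphi(s,x)=(r(s),x,h(s))$ on $\R^2$ by
$$r'=-\nu_0\tanh(\lambda\nu_0s),\qquad h'=\sqrt{1-r'^2}>0 .$$
The induced metric $ds^2+e^{2r(s)}dx^2$ is complete, its curvature is $K_i=-r''-r'^2$, and $\nu^2=r'^2$. By the Gauss equation,
$$K_e=-r''=\lambda(\nu_0^2-\nu^2)=\frac{c+a\nu^2}{a+b}.$$
This is positive, and it is \eqref{W} for $\epsilon=-1$. A closed W-surface would have $K_e=(a+c)/(a+b)\le0$ at its lowest point.
\end{proof}

For instance, $(a,b,c)=(-1,3,1)$ satisfies all the hypotheses of \cite[Theorem 6.1]{FP}, including $2a+b\neq0$.

\section{Symmetry and area estimates}\label{estimates}

\subsection{The structure equations}
Let $\Sigma$ be any surface in $\me$ with $K_e>0$. On $\Sigma^*$ write
$$N=-\sin\theta\;n+\cos\theta\;\partial_t,\qquad 0<\theta<\pi,$$
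where $n$ is a horizontal unit vector, so that $\nu=\cos\theta$. Let $J$ be the positive quarter turn of $\m$. The vectors
$$e_1=\cos\theta\;n+\sin\theta\;\partial_t=\nabla h/|\nabla h|,\qquad e_2=Jn$$
form an orthonormal tangent frame, positive for the orientation given by $N$. With $\overline\nabla$ the ambient connection, define the $1$-forms
$$\eta=\langle d\varphi,e_2\rangle,\qquad \omega=\langle\overline\nabla n,e_2\rangle .$$

\begin{lemma}\label{structure}
On $\Sigma^*$, for every smooth function $G$,
\begin{gather}
dh\wedge\eta=\sin\theta\,dA,\qquad \sin\theta\,d\theta\wedge\omega=K_e\,dA,\label{s1}\\
dh\wedge d\theta=\sin^2\theta\;\omega\wedge\eta,\qquad d\eta=\cot\theta\;dh\wedge\omega,\label{s2}\\
d\big(G(\nu)\,\omega\big)=-\big(K_e\,G'(\nu)+\epsilon\,\nu\,G(\nu)\big)\,dA.\label{key}
\end{gather}
In particular, $d\nu$ does not vanish on $\Sigma^*$.
\end{lemma}

\begin{proof}
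We have
$$d\varphi=\frac{dh}{\sin\theta}\,e_1+\eta\,e_2,\qquad -\overline\nabla N=d\theta\,e_1+\sin\theta\;\omega\,e_2,$$
which gives \eqref{s1}. The horizontal part of $d\varphi$ is $\zeta\,n+\eta\,Jn$, where $\zeta=\cot\theta\,dh$. The structure equations of $\m$ in the frame $(n,Jn)$ therefore pull back to
$$d\zeta=\omega\wedge\eta,\qquad d\eta=\zeta\wedge\omega,\qquad d\omega=-\epsilon\,\zeta\wedge\eta=-\epsilon\,\nu\,dA .$$
The first two are \eqref{s2}. The third, together with $d\nu\wedge\omega=-K_e\,dA$, gives \eqref{key}.
\end{proof}

\subsection{An elliptic equation on $\Sigma$}
We first choose $G$ so that the form in \eqref{key} is closed.

\begin{theorem}\label{symmetry}
Let $\Sigma$ be a closed surface immersed in $\me$ with $K_e=\Phi(\nu)>0$, where $\Phi$ is smooth on $[-1,1]$. Then $\Sigma$ is a rotational sphere.
\end{theorem}

\begin{proof}
Since $\nu$ takes every value in $[-1,1]$, the function $\Phi$ is positive and $\mu$ is defined. Below, $\mu$ and $\Phi$ are evaluated at $\nu=\cos\theta$.

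\emph{Step 1: a longitude.} By \eqref{mu} and \eqref{key}, the form $\mu\omega$ is closed, so locally $\mu\omega=dv$. By \eqref{s1},
\begin{equation}\label{jac}
\sin\theta\;d\theta\wedge dv=\mu\Phi\,dA ,
\end{equation}
so $(\theta,v)$ are local coordinates on $\Sigma^*$. Write $\eta=P\,d\theta+Q\,dv$ and $u=h_v$. The two equations \eqref{s2} and the first equation of \eqref{s1} become
\begin{equation}\label{system}
P=\beta u,\qquad Q_\theta=\beta u_v+\sigma h_\theta,\qquad h_\theta\,Q=\alpha+\beta u^2,
\end{equation}
where
$$\alpha=\frac{\sin^2\theta}{\mu\Phi}>0,\qquad \beta=\frac{\mu}{\sin^2\theta}>0,\qquad \sigma=\frac{\cot\theta}{\mu}$$
depend only on $\theta$. In particular $h_\theta Q>0$.

\emph{Step 2: $u$ vanishes.} Put $E=Q/h_\theta>0$ and $F=\beta u/h_\theta$. Differentiating the third equation of \eqref{system} in $v$ gives $Q_v=-Eu_\theta+2Fu_v$. Differentiating the second in $v$ then gives
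\begin{equation}\label{elliptic}
\big(Eu_\theta-2Fu_v\big)_\theta+\beta u_{vv}+\sigma u_\theta=0 .
\end{equation}
Regard $E$ and $F$ as given smooth functions. Then \eqref{elliptic} is a linear equation for $u$ with no term of order zero. It is elliptic, because $E\beta-F^2=\alpha\beta/h_\theta^2>0$.

By \eqref{jac} we have $dh\wedge d\nu=u\,\mu\Phi\,dA$. This formula defines $u$ as a smooth function on all of $\Sigma$, and shows that $u=0$ at the poles. If $u$ were not identically zero, it would attain a positive maximum or a negative minimum in $\Sigma^*$. By the strong maximum principle \cite[Theorem 3.5]{GT}, it would then be a nonzero constant on the connected set $\Sigma^*$. This contradicts its vanishing at the poles. Hence $u\equiv0$.

\emph{Step 3: the axis.} Now $P=0$, so $\eta=Q\mu\,\omega$ and therefore $\omega(e_1)=0$. Along a gradient line of $h$, the vector $n$ is thus parallel, and the horizontal velocity is a multiple of $n$. So the line stays in one vertical plane, and $e_2$ is normal to that plane. By Lemma \ref{poles}, the plane contains $\varphi(p_-)$, and hence the vertical line $\ell$ through this point. The Killing field of the rotations about $\ell$ is normal to every vertical plane containing $\ell$. It is therefore a multiple of $e_2$ at each point of $\Sigma^*$, and so it is tangent to $\Sigma$.
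\end{proof}

\subsection{Area estimates}
We now choose $G$ so that \eqref{key} has a sign. Let $w$ be a smooth function with positive definite Hessian on an open convex subset of $\h^2$. On its graph, $N$ points upward, and
\begin{equation}\label{graph}
\nu=\frac1W,\qquad K_e=\frac{\det\nabla^2w}{W^4},\qquad\text{where } W=\sqrt{1+|\nabla w|^2}.
\end{equation}

\begin{lemma}\label{area}
Let $S$ be such a graph. Suppose that $\Lambda K_e\ge2\nu$ for a constant $\Lambda>0$, and that $S_s=\{\nu\ge s\}$ is compact for every $s\in(0,1)$. Then
$$\int_SK_e\,dA\le \frac{4\pi e^\Lambda}{\Lambda}.$$
\end{lemma}

\begin{proof}
Fix $s$ and take $G(\nu)=e^{\Lambda\nu}-e^{\Lambda s}$. The boundary of $S_s$ is smooth by Lemma \ref{structure}, and $G(\nu)$ vanishes on it. On $S_s$ we have $0\le G\le G'/\Lambda$ and $G'\ge\Lambda$, so
$$K_eG'-\nu G\ge G'\Big(K_e-\frac\nu\Lambda\Big)\ge\frac\Lambda2\,K_e .$$
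By convexity there is at most one pole. The field $n=\nabla w/|\nabla w|$ has index one there, so the integral of $\omega$ over a level curve of $\nu$ shrinking to the pole tends to $2\pi$. By Stokes' theorem and \eqref{key} with $\epsilon=-1$, the integral $\int_{S_s}(K_eG'-\nu G)\,dA$ equals $2\pi G(1)$ if there is a pole, and $0$ otherwise. In both cases it is at most $2\pi e^\Lambda$. Now let $s\to0$.
\end{proof}

\section{Complete surfaces with extrinsic curvature bounded away from zero}\label{compactness}

We use the following part of the Hadamard--Stoker type theorem of Espinar, G\'alvez and Rosenberg.

\begin{theorem}[{\cite[Theorem 3.1]{EGR}}]\label{HS}
A complete connected surface immersed in $\h^2\times\R$ with $K_e>0$ is properly embedded and bounds a convex domain.
\end{theorem}

\begin{theorem}\label{bonnet}
A complete surface $\Sigma$ immersed in $\h^2\times\R$ with $K_e\ge\kappa$, for a constant $\kappa>0$, is compact.
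\end{theorem}

\begin{proof}
We may assume $\kappa\le1$. By Theorem \ref{HS}, $\Sigma$ is the boundary of a closed convex set $\mathcal C$, and $N$ points into $\mathcal C$. Let $\Omega\subset\h^2$ be the projection of the interior of $\mathcal C$; it is open and convex. The function $w(q)=\inf\{t:(q,t)\in\mathcal C\}$ is convex on $\Omega$, so it is either identically $-\infty$ or finite everywhere. A vertical line through an interior point of $\mathcal C$ is never tangent to $\Sigma$. Hence $\Sigma^+=\{\nu>0\}$ is empty in the first case. In the second case it is the graph of $w$, which is then smooth with positive definite Hessian.

\emph{Step 1: $\Sigma$ and $\Omega$ have finite area.} Suppose that $\Sigma^+$ is not empty. We modify $w$ so that Lemma \ref{area} applies. Fix $o\in\Omega$, let $r$ be the distance to $o$, and on $\Omega_R=\Omega\cap\{r<R\}$ put
$$w_R=w+\chi(r),\qquad \chi(r)=-\log\Big(1-\frac{r^2}{R^2}\Big).$$
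The Hessian of $\chi(r)$ has the positive eigenvalues $\chi''\ge\chi'^2$ and $\chi'\coth r\ge\chi'$. Let $W_R=\sqrt{1+|\nabla w_R|^2}$, so that $W_R\le W+\chi'$. The determinant is superadditive on positive definite forms, so \eqref{graph} gives
$$\det\nabla^2w_R\ge\kappa W^4+\chi'^3\ge\kappa\,(W^3+\chi'^3)\ge\frac\kappa4\,W_R^3 .$$
Thus the graph of $w_R$ satisfies $\Lambda K_e\ge2\nu$ with $\Lambda=8/\kappa$.

We check that $Z=\{q\in\Omega_R:|\nabla w_R(q)|\le M\}$ is compact for each $M$. Let $m=|\nabla w(o)|$ and $q\in Z$. By convexity, $-m\le\partial_rw\le|\nabla w(q)|$ on the segment from $o$ to $q$. This gives, in turn,
$$\chi'(r(q))\le M+m,\qquad |\nabla w(q)|\le2M+m,\qquad |w(q)-w(o)|\le R\,(2M+m).$$
By the first bound, $Z$ stays away from the circle $r=R$. By the other two, the points $(q,w(q))$ lie in a bounded part of $\Sigma$ on which $\nu$ has a positive lower bound. Since $\Sigma$ is properly embedded, they lie in a compact subset of $\Sigma^+$. So $Z$ is a closed subset of a compact subset of $\Omega_R$.

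Lemma \ref{area} now applies to $w_R$. As $R\to\infty$, we have $w_R\to w$ in $C^2$ on compact subsets of $\Omega$, and Fatou's lemma gives
$$\kappa\operatorname{Area}(\Sigma^+)\le\int_{\Sigma^+}K_e\,dA\le\frac{4\pi e^\Lambda}{\Lambda}.$$
Replacing $t$ by $-t$, we get the same bound for $\Sigma^-=\{\nu<0\}$. The set $\{\nu=0\}$ has area zero by Lemma \ref{structure}, so $\Sigma$ has finite area. At least one of $\Sigma^\pm$ is a graph over $\Omega$, so $\Omega$ has finite area too.

\emph{Step 2: $\mathcal C$ is bounded.} Otherwise $\mathcal C$ contains a geodesic ray issuing from an interior point. This ray lies in a vertical plane $\Pi$. The convex subset $\mathcal C\cap\Pi$ of the Euclidean plane $\Pi$ contains a disk and a ray, so it has infinite area.

Take coordinates in which the ambient metric is $\cosh^2y\,dx^2+dy^2+dt^2$ and $\Pi=\{y=0\}$. The projection $(x,y,t)\mapsto(x,0,t)$ does not increase area. If its fibre through $(x_0,0,t_0)\in\mathcal C\cap\Pi$ misses $\Sigma$, then this fibre lies in the interior of $\mathcal C$, and $\Omega$ contains the whole geodesic $\{x=x_0\}$. Since $\Omega$ has finite area, Fubini's theorem shows that such $x_0$ form a null set. So the projection of $\Sigma$ covers almost all of $\mathcal C\cap\Pi$, which contradicts Step 1.

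Thus $\mathcal C$ is compact, and so is $\Sigma$.
\end{proof}

\section{The Main Theorem}\label{main}

\begin{theorem}\label{mainthm}
Let $\Sigma$ be a complete W-surface immersed in $\me$ with $K_e>0$. Assume one of the following:
\begin{enumerate}
\item[(A1)] $a+b>0$ and $c>0$, and also $a+c>0$ if $\epsilon=-1$;
\item[(A2)] $a+b<0$, and either $\epsilon=1$ and $c<-b$, or $\epsilon=-1$ and $c<0$.
\end{enumerate}
Then $\Sigma$ is an embedded rotational sphere. It is unique up to ambient isometries, and its generating curve satisfies \eqref{FPode}.
\end{theorem}

\begin{proof}
From \eqref{W} we obtain the following lower bounds:
$$
\begin{array}{lll}
\text{(A1)},\ \epsilon=1,\ \text{ and (A2)},\ \epsilon=-1: &\quad& K_i\ge c/(a+b)>0,\\[3pt]
\text{(A2)},\ \epsilon=1: && K_i\ge (b+c)/(a+b)>0,\\[3pt]
\text{(A1)},\ \epsilon=-1: && K_e\ge \min\{c,\,a+c\}/(a+b)>0 .
\end{array}
$$
So $\Sigma$ is closed, by the Bonnet--Myers theorem in the first two lines and by Theorem \ref{bonnet} in the third. By \eqref{W}, $K_e$ is a smooth function of $\nu$, and Theorem \ref{symmetry} shows that $\Sigma$ is a rotational sphere. The remaining assertions were proved in Section \ref{spheres}.
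\end{proof}

\begin{remark}
Theorem \ref{mainthm} differs from \cite[Theorem 6.1]{FP} in two ways. It does not assume $2a+b\ne0$. It also leaves out the range $\epsilon=-1$, $a+b>0$, $0<c\le-a$, throughout which the conclusion is false by Proposition \ref{counter}.
\end{remark}

\begin{remark}
Every closed W-surface with $K_e>0$ is a rotational sphere, whatever the constants. If $a+b\neq0$, this is Theorem \ref{symmetry}. If $a+b=0$, then $\nu$ is constant, which Lemma \ref{poles} excludes.
\end{remark}

\end{document}
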